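# Sharp Thresholds for the Fredrickson–Andersen Model with Random Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Fredrickson–Andersen model on $\mathbb Z^2$ in a quenched random environment, where each site has threshold $1$ with probability $\pi$ and threshold $2$ otherwise. Let $q$ be the density of empty sites and $\tau_0$ the time needed to empty the origin. We find the exact leading order of $\log\tau_0$ as $\pi,q\to0$ with $q\ge\pi^2$. It crosses over from the homogeneous value $2\zeta(2)/(3q)$ to $\frac{2\log2}{\pi}\log\frac\pi q$. When $q$ and $\pi$ are comparable the constant is a quenched one, and $\tau_0$ is much larger than the square of the bootstrap percolation time. A further transition takes place at $q=\pi^2$. When $q\to0$ first, we show that the exponent of $\tau_0$ lies between $(1-o(1))/\pi$ and $1.262/\pi$.

## 1. Introduction

Kinetically constrained models (KCMs) are reversible spin systems with a product equilibrium measure. Their glassy behavior comes entirely from a local rule that forbids most updates; see [6] for a survey. In the Fredrickson–Andersen $j$-spin facilitated model (FA$j$f) [2], a site may be updated only when at least $j$ of its neighbors are empty. For a small density $q$ of empty sites, the time $\tau_0$ needed to empty the origin is a power of $1/q$ in FA1f. In FA2f on $\mathbb Z^2$ it is exponential in $1/q$.

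Every KCM has a monotone counterpart, bootstrap percolation, with its own emptying time $\tau_0^{\rm BP}$. For FA2f both times have sharp thresholds. Following Aizenman and Lebowitz [1], Holroyd [7] proved that $q\log\tau_0^{\rm BP}\to\zeta(2)/3$. Hartarsky, Martinelli and Toninelli [5] proved that $q\log\tau_0\to2\zeta(2)/3$, so that $\tau_0=(\tau_0^{\rm BP})^{2+o(1)}$. (We write $\zeta(2)=\sum n^{-2}$ because the letter $\pi$ will denote a density.)

Much less is known when the constraints are random. Mixtures of thresholds have been studied by physicists on the Bethe lattice [10], and bounds for the polluted lattice are given in [12]. Shapira [11] considered the model on $\mathbb Z^2$ in which a density $\pi$ of sites have threshold $1$ and the others have threshold $2$. He showed that its relaxation time is at least that of FA2f, while $\tau_0$ lies between two random powers of $1/q$. His exponents are of orders $\pi^{-1/2}$ and $\pi^{-1}\log\frac1\pi$, and he indicated how the first can be raised to order $\pi^{-1}$. He conjectured that there is a true exponent $\alpha$, and that $\pi\alpha$ has a non-trivial limit law as $\pi\to0$.

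In this paper we let $\pi$ and $q$ vanish together. We prove a sharp threshold for $\tau_0$ in the whole range $q\ge\pi^2$, which describes how the FA2f behavior turns into a power law. For $q<\pi^2$ our two bounds differ by a factor smaller than $1.262$. This establishes the conjectured scale $1/\pi$ and confines any limit law of $\pi\alpha$ to $[1,1.262]$. We do not prove that $\alpha$ exists, or that $\pi\alpha$ converges.

The lower bound builds on the rectangle process of [1], the hierarchies and variational problem of [7], and the bottleneck argument of [5, Section 2]. Its new ingredient is a quenched estimate for the growth of a rectangle, which must account for empty sites near corners and near sites of threshold $1$. The upper bound uses nested mobile droplets. This idea comes from [5], where it is partly attributed to Balister, and was developed in [4]. Our way of rearranging and transporting droplets is different, and uses only lower bounds on their probabilities.

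## 2. Mixed threshold Fredrickson–Andersen model

### 2.1. Model and notation

The environment $\omega\in\{1,2\}^{\mathbb Z^2}$ has a product law $\nu$, with $\nu(\omega_x=1)=\pi\in[0,1)$. Sites with $\omega_x=1$ are *easy*. In a configuration $\eta\in\{0,1\}^{\mathbb Z^2}$, the site $x$ is *empty* if $\eta_x=0$ and *occupied* otherwise. Under the product measure $\mu$ each site is empty with probability $q$.

Let $c_x(\eta)$ be the indicator that $x$ has at least $\omega_x$ empty neighbors. A flip at $x$ is *legal* if $c_x=1$. The generator and the Dirichlet form are
$$\mathcal Lf=\sum_xc_x(\mu_xf-f),\qquad \mathcal Df=q(1-q)\sum_x\mu\big(c_x(\nabla_xf)^2\big),$$
where $\nabla_xf(\eta)=f(\eta^x)-f(\eta)$ and $\eta^x$ is $\eta$ flipped at $x$. We write $\mathbb P_\mu$ for the law of the stationary process in a fixed environment, and $\tau_0$ for the first time the origin is empty. Bootstrap percolation starts from $\mu$, and at each integer time it empties all sites with $c_x=1$.

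Let $F_k(v)$ be the probability that $k$ independent trials, each successful with probability $v$, contain no two consecutive failures. For $u\in[0,1)$ and $v\in(0,1)$ set
$$g(u,v)=-(1-u)^2\sum_{k\ge0}u^k\log F_{k+1}(v),\qquad g(1,v)=-\log\frac{v+\sqrt{4v-3v^2}}2 .$$
For $\rho\ge0$ let $g_\rho(y)=g(e^{-\rho y},1-e^{-y})$.

Given a nonincreasing function $G$, the *$G$-weight* of a piecewise linear, coordinatewise nondecreasing path in $[0,\infty)^2$ is $\int G(y)\,dx+G(x)\,dy$. Let $W(G)$ be the infimum of the weights of paths from $(0,0)$ along which both coordinates tend to infinity. We define
$$\lambda(\rho)=W(g_\rho).$$

### 2.2. Results

The first result covers the case in which $\pi$ is at most of order $q$.

**Theorem 2.1.** *Let $q\to0$ and $\pi/q\to\rho\in[0,\infty)$. Then $q\log\tau_0\to\lambda(\rho)\in(0,\infty)$ in probability under $\nu\otimes\mathbb P_\mu$.*

For $q\ll\pi$ the bounds are explicit. Write $\log_+=\max\{\log,0\}$, and let
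$$E_\pm=\frac1\pi\Big(2\log2\cdot\log\frac\pi q-\kappa_\pm\log_+\frac{\pi^2}q\Big),$$
$$\kappa_-=2\log2-1\approx0.386,\qquad \kappa_+=4\log2-\tfrac32\log3-1\approx0.125 .$$

**Theorem 2.2.** *For every $\varepsilon>0$ there is $\delta>0$ with the following property. If $0<\pi\le\delta$, there is a set of environments of probability at least $1-\varepsilon$ on which, for all $q\le\delta\pi$,*
$$\mathbb P_\mu\big[(1-\varepsilon)E_-\le\log\tau_0\le(1+\varepsilon)E_+\big]\ge1-\sqrt q .$$
*In particular, if $\pi\to0$ and $\pi^2\le q\ll\pi$, then with probability tending to one*
$$\log\tau_0=\frac{2\log2+o(1)}{\pi}\,\log\frac\pi q .$$

Since $\kappa_+>0$, the last formula fails for $q=\pi^\gamma$ with any $\gamma>2$. The range $q\ge\pi^2$ is therefore not an artifact of the proof.

Next, fix $\pi$ and $\omega$ and let $q\to0$. Define
$$\underline\alpha=\sup\{a:\mathbb P_\mu[\tau_0\le q^{-a}]\to0\},\qquad\overline\alpha=\inf\{a:\mathbb P_\mu[\tau_0\ge q^{-a}]\to0\}.$$
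Theorem 2.2 gives the following, with $2\log2-\kappa_+=1+\log\frac{3\sqrt3}4=1.2616\ldots$

**Corollary 2.3.** *For every $\varepsilon>0$,*
$$\nu\Big(1-\varepsilon\le\pi\underline\alpha\le\pi\overline\alpha\le1+\log\tfrac{3\sqrt3}4+\varepsilon\Big)\xrightarrow{\pi\to0}1 .$$

Finally, the disorder destroys the relation $\tau_0=(\tau_0^{\rm BP})^{2+o(1)}$.

**Theorem 2.4.** *For every $\rho\in(0,\infty)$ there is $c>0$ such that, if $q\to0$ and $\pi/q\to\rho$, then $\tau_0\ge(\tau_0^{\rm BP})^{2+c}$ with probability tending to one.*

*Remark 2.5.* The function $g_0$ is the convex function of [7], whose integral is $\zeta(2)/3$. By Lemma 3.1 below, $\lambda(0)=2\zeta(2)/3$, in agreement with [5]. At the other end, comparing Theorems 2.1 and 2.2 gives $\lambda(\rho)\sim2\log2\cdot\rho^{-1}\log\rho$ as $\rho\to\infty$.

*Remark 2.6.* Here is the heuristic picture. A growing empty rectangle crosses a line for free if the line contains an easy site. Other lines must be paid for with empty sites. In bootstrap percolation the origin is emptied by the best droplet in a huge region, so atypical environments help. In the KCM a droplet has to come to the origin, so it pays the cost of a typical environment.

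When $q\ll\pi$ the relevant rectangles have sides of order $1/\pi$, and an empty site somewhere along a side costs $q/\pi$. An empty site in a prescribed position, such as a corner, costs $q$, but it can replace two sites of the first kind. The two costs balance at $q=\pi^2$.

## 3. Some tools

### 3.1. The two regimes

We treat Theorems 2.1 and 2.2 together, using the following notation.

* **Regime A:** $q\to0$ and $\pi/q\to\rho$. Set $\ell=1/q$, $\Lambda=1$, $G_-=G_+=g_\rho$ and $E_-=E_+=\lambda(\rho)/q$.
* **Regime B:** $\pi\to0$ and $\pi/q\to\infty$. Set $\ell=1/\pi$, $\Lambda=\log\frac\pi q$ and $\theta=\min\{1,\frac{\log(1/q)}{2\Lambda}\}\in[\frac12,1]$.

In regime B we use the functions
$$f_1(u)=\frac u{1+u},\qquad f_2(u)=\frac{u^2}{1+u},\qquad f_3(u)=\frac{u^2(1-u)}{(1+u)(1+2u)},$$
and, with $u=e^{-y}$,
$$G_-(y)=\theta f_1(u)+(1-\theta)f_2(u),\qquad G_+(y)=f_1(u)-2(1-\theta)f_3(u).$$
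Then $G_-=(2\theta-1)f_1(u)+(1-\theta)u$ is convex and decreasing in $y$, and $G_-\le\theta u$. Since $2\Lambda(1-\theta)=\log_+(\pi^2/q)$, integration gives $E_\pm=2\ell\Lambda\int_0^\infty G_\pm$.

In both regimes $E_\pm$ are of order $\ell\Lambda$, and $\Lambda\le\log\frac1q\le\Lambda+\log\ell$. We set
$$w=\lfloor\log^8\ell\rfloor .$$
In regime B all error terms will be uniform as $\ell\to\infty$ and $\Lambda\to\infty$, whatever the relation between the two.

Fix $\varepsilon\in(0,\frac14)$. We will find a set of environments, of probability tending to one and *not depending on $q$ in regime B*, on which
$$\mathbb P_\mu\big[\tau_0\le e^{(1-3\varepsilon)E_-}\big]\le\sqrt q/2,\tag{3.1}$$
$$\mathbb P_\mu\big[\tau_0>e^{(1+4\varepsilon)E_+}\big]\le\sqrt q/2.\tag{3.2}$$
Theorems 2.1 and 2.2 follow from these two bounds.

### 3.2. The variational problem

Let $G$ be positive, continuous, nonincreasing and integrable on $(0,\infty)$. For $K\ge1$ put $G^K(y)=G(y+1/K)$. Let $U(a,b)$ be the infimum of the $G^K$-weights of paths from $(0,0)$ to points $(a',b')$ with $a'\ge a$ and $b'\ge b$.

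**Lemma 3.1.**

1. *If $G$ is continuously differentiable, decreasing and convex, then $W(G)=2\int_0^\infty G$.*
2. *For every $\varepsilon>0$ and all large $M$, there is a path from $(1/M,1/M)$ to $(M,M)$ made of finitely many horizontal and vertical steps, with weight at most $W(G)+\varepsilon$.*
3. *The function $U$ is nondecreasing and subadditive, and*
$$U(a+s,b+s')\le U(a,b)+sG^K(b)+s'G^K(a).$$
4. *If $a+b\ge K/2$, then $U(a,b)\ge W(G)-2\int_0^{1/K}G-2\int_{K/8}^\infty G$.*

*Proof.* Note that $aG(a)\le2\int_{a/2}^aG\to0$ as $a\to\infty$. Also, translating a path up or to the right cannot increase its weight.

(1) Holroyd [7, Section 6] shows that, for such $G$, a path in $(0,\infty)^2$ from a point with coordinate sum $A$ to $(B,B)$ has weight at least $2\int_A^BG$. Any path can be translated slightly off the axes, and joined to the diagonal from a point $(a,b)$, $a\ge b$, at cost at most $aG(a)$. Hence $W(G)\ge2\int G$. The diagonal gives equality.

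(2) Take an almost optimal path and project each coordinate onto $[1/M,M]$. This adds at most $2MG(M)$ to its weight. Then approximate by a staircase, using the continuity of $G$.

(3) Monotonicity holds by definition. The other two statements follow by concatenating paths.

(4) Translate an admissible path by $(1/K,1/K)$, and precede it by a piece of the diagonal. Its endpoint has a coordinate $a'\ge K/4$. Join the endpoint to $(a',a')$ and then follow the diagonal. This continuation costs at most $2\int_{a'/2}^\infty G$. ∎

### 3.3. Strips

**Definition 3.2.** A *strip* $S$ is a rectangle viewed as an ordered sequence of $n$ *lines* of length $h$. The lines are its columns or its rows, in either order. A line is *blocked* if it contains no easy site, and *seeded* if it contains an empty site. These events have probabilities $u_h=(1-\pi)^h$ and $v_h=1-(1-q)^h$.

Let $\mathcal H(S)$ be the event that every blocked line is seeded, or is followed in $S$ by a seeded line. Let $\mathcal T(S)$ be the event that the lines can be cut into consecutive groups of the following kinds:

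* (a) one line, which is seeded or is not blocked;
* (b) two lines, the second of which is seeded;
* (c) three lines, with an easy site in the second whose neighbor in the third is empty.

We have $\mathcal H(S)\subseteq\mathcal T(S)$ and $\mu(\mathcal T(S))\ge q^n$. Both events can only grow when the lines are lengthened.

Set $X(S)=-\log\mu(\mathcal H(S))$, which is a function of $\omega$. A *run* is a maximal sequence of consecutive blocked lines. Let $N_1=\sum\lceil k/2\rceil$ and $N_2=\sum\lfloor k/2\rfloor$, where $k$ ranges over the lengths of the runs. Let $N_3$ be the maximal number of disjoint pairs of odd runs in which the two runs are separated by exactly one line.

**Claim 3.3.** *Suppose that lines are blocked with probability $u$ and seeded with probability $v$. Changing whether one line is blocked changes $X$ by at most $\log\frac1v$, and each $N_i$ by $O(1)$. Moreover,*
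$$|\nu(X)-ng(u,v)|\le\log\tfrac1v,\qquad\nu(N_i)=nf_i(u)+O(1).$$
*The function $g$ is continuous on $[0,1]\times(0,1)$, nondecreasing in $u$ and nonincreasing in $v$. It satisfies*
$$-\tfrac u2\log\big(1-(1-v)^2\big)\le g(u,v)\le-u\log v .$$

*Proof.* Blocking a line, or cutting the strip after it, adds a requirement that is met when this line is seeded. By Harris' inequality, $X$ increases by an amount in $[0,\log\frac1v]$. Either operation affects at most two runs, so it changes each $N_i$ by $O(1)$. Thus the means are additive in $n$ up to these errors, and it remains to identify their growth rates.

For $u<1$, runs of length $k$ have density $(1-u)^2u^k$. The event $\mathcal H$ factorizes over runs, and a run together with the next line contributes $F_{k+1}(v)$. This gives $g$, and the same densities give $f_1$ and $f_2$. For $u=1$ use the recursion $F_{k+2}=vF_{k+1}+v(1-v)F_k$.

For $N_3$, the gaps between consecutive unblocked lines are independent, have density $1-u$, and are odd with probability $p=u/(1+u)$. A maximal string of $j$ odd gaps yields $\lfloor j/2\rfloor$ pairs. So the rate is $(1-u)p^2/(1+p)=f_3(u)$.

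As a locally uniform limit of $\nu(X)/n$, the function $g$ is continuous and monotone. For its upper bound, seed every blocked line. For its lower bound, keep only the requirements of the odd-numbered lines, which are independent. ∎

In particular $g_\rho$ satisfies the assumptions of Section 3.2, $g_\rho(0+)=\infty$, and $0<\lambda(\rho)<\infty$.

**Definition 3.4.** Let $S$ be a strip with at most $2w$ lines. In regime A it is *regular* if $|X-\nu(X)|\le\log\frac1{v_h}\cdot w\log^{-3}\ell$. In regime B it is *regular* if $|N_i-\nu(N_i)|\le w\log^{-3}\ell$ for $i=1,2,3$ and if, in case $h\ge\ell\log^2\ell$, it has no blocked line.

In regime B this notion does not involve $q$. By Claim 3.3 and the bounded differences inequality [9], a strip fails to be regular with probability at most $Ce^{-c\log^2\ell}$. For fixed $M$, a regular strip with $h\in[\ell/M,M\ell]$ satisfies
$$X=n\,g_\rho(h/\ell)+o(w)\ \text{ in regime A},\qquad N_i=nf_i(e^{-h/\ell})+o(w)\ \text{ in regime B}.\tag{3.3}$$

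**Lemma 3.5.** *Fix $M$, and let $S$ be a regular strip with $w$ lines of length $h$. Then $-\log\mu(\mathcal T(S))$ is at most*

1. *$w\big(\Lambda+\log\frac{2\ell}h\big)$, if $h\le\ell$;*
2. *$w\Lambda\big(G_+(h/\ell)+o(1)\big)$, if $\ell/M\le h\le M\ell$;*
3. *$2we^{-h/\ell}$ in regime A, if $h\ge\ell$;*
4. *$2w\Lambda\big(e^{-h/\ell}+2\log^{-3}\ell\big)$ in regime B, if $h\ge\ell$. In this regime it equals $0$ if $h\ge\ell\log^2\ell$.*

*Proof.* For (1), (3) and (4), require every blocked line to be seeded. Use $v_h\ge qh/2$ when $qh\le1$, and $v_h\ge1-e^{-qh}$ in general. In (4) there are $N_1+N_2\le we^{-h/\ell}+2w\log^{-3}\ell$ blocked lines, and each costs at most $2\Lambda$.

In regime A, (2) follows from (3.3). In regime B we have $\log\frac1{v_h}=\Lambda+O(1)$. A run of length $k$ can be cut into $\lceil k/2\rceil$ groups of kinds (a) and (b), each requiring one seeded line. The total cost is $\Lambda N_1+O(w)$, which suffices if $\theta=1$.

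If $\theta<1$, use a group of kind (c) for each of the $N_3$ pairs of odd runs. This group consists of the separating line and its two neighbors. It costs $\log\frac1q=2\theta\Lambda$ and saves two seeded lines. The total is $\Lambda(N_1-2(1-\theta)N_3)+O(w)$, and (3.3) concludes the proof. ∎

### 3.4. Comparing measures

For a finite set $Q$, let $c_x^Q$ be the constraint evaluated with all sites outside $Q$ occupied. Put
$$\mathcal E_Q(f)=\sum_{x\in Q}\mu\big(c_x^Q(\nabla_xf)^2\big).$$

**Definition 3.6.** Let $m,m'$ be probability measures on $\{0,1\}^Q$. Their distance $d_Q(m,m')$ is the infimum of the numbers $d$ for which some coupling $(\eta,\eta')$ of $m$ and $m'$ satisfies
$$\mathbb E\big(f(\eta)-f(\eta')\big)^2\le d^2\,\mathcal E_Q(f)\quad\text{for all }f .$$

Gluing couplings and applying Minkowski's inequality shows that $d_Q$ satisfies the triangle inequality. If $p\le A\mu$ is a probability measure on the configurations of a set $Y$ disjoint from $Q$, then
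$$d_{Q\cup Y}(m\otimes p,\,m'\otimes p)^2\le A\,d_Q(m,m')^2 .\tag{3.4}$$
Indeed, use the same configuration on $Y$ for both measures, and note that $c_x^Q\le c_x^{Q\cup Y}$.

The next lemma lets us treat a rectangle as if it were entirely empty.

**Lemma 3.7.** *Let $Q$ be a rectangle and $Y$ a finite set disjoint from it. Let $\mathcal S$ be a family of probability measures on $\{0,1\}^Q$ such that:*

* *$m\le\Gamma\mu$ and $d_Q(m,m')^2\le\Gamma$ for all $m,m'\in\mathcal S$;*
* *each site of $Q$ is almost surely empty under some member of $\mathcal S$.*

*Let $(\xi_i)$ be a random path in $\{0,1\}^Y$ with at most $N$ flips, with initial law $p$ and final law $p'$. Assume that its flips are legal when $Q$ is empty and $(Q\cup Y)^c$ is occupied, and that $\mathbb P(\xi_i=\xi)\le A\mu(\xi)$ for all $i$ and $\xi$. Then, for $m\in\mathcal S$,*
$$d_{Q\cup Y}(m\otimes p,\,m\otimes p')^2\le9|Y|N^2A\,\Gamma/q .$$
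*The same holds for $Q=\emptyset$, with $\Gamma=1$.*

*Proof.* Let $\hat c_x(\xi)$ be the constraint at $x\in Y$ when $Q$ is empty and $(Q\cup Y)^c$ is occupied. Take $\eta\sim m$ independent of the path. By Cauchy–Schwarz,
$$\mathbb E\big(f(\eta,\xi_{\rm end})-f(\eta,\xi_0)\big)^2\le N^2A\sum_{x\in Y}(m\otimes\mu)\big(\hat c_x(\nabla_xf)^2\big).$$
A site $x\in Y$ has at most one neighbor in $Q$. Choose $m'\in\mathcal S$ under which this neighbor is empty, and couple $\eta$ with $\eta'\sim m'$ as in Definition 3.6. Then $\hat c_x(\xi)=c_x^{Q\cup Y}(\eta',\xi)$, and
$$\nabla_xf(\eta,\xi)=\big[f(\eta,\xi^x)-f(\eta',\xi^x)\big]+\nabla_xf(\eta',\xi)+\big[f(\eta',\xi)-f(\eta,\xi)\big].$$
Multiply each of the three terms by $\hat c_x$. Their mean squares are at most $\Gamma/q$, $\Gamma$ and $\Gamma$ times $\mathcal E_{Q\cup Y}(f)$, respectively. Summing over $x$ proves the lemma. ∎

## 4. Proof of the results

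### 4.1. The lower bound

Throughout this part $G=G_-$, so that $E_-=\ell\Lambda W(G)$. By Lemma 3.1(4) we can fix $K$, independent of $\theta$, such that
$$U(a,b)\ge(1-\varepsilon)W(G)\quad\text{whenever }a+b\ge K/2.\tag{4.1}$$
In regime A the function $G^K$ is bounded, and in regime B it is at most $\theta$. So for large $\ell$,
$$\Lambda G^K\le\tfrac12\log\tfrac1q.\tag{4.2}$$

Let $V=[-K\ell,K\ell]^2\cap\mathbb Z^2$. We assume that $\omega$ has the following properties. By union bounds, they hold with probability tending to one.

* (E1) Every square of side $30w$ meeting $V$ contains at most two easy sites.
* (E2) Every row and column of $V$ contains at most $w$ easy sites.
* (E3) Every strip in $[-3K\ell,3K\ell]^2$ with at most $2w$ lines is regular.

#### 4.1.1. Spans

For a rectangle $R$ and $A\subseteq R$, the *span* of $A$ in $R$ is the set eventually emptied by bootstrap percolation inside $R$, started from $A$. A rectangle is *internally spanned* if it is the span of its own empty sites. We write $\phi(R)$ for its width plus its height.

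**Claim 4.1.** *The span of $A$ in $R$ is a union of rectangles at mutual graph distance at least $3$, called islands. Each island $I$ is the root of a tree of rectangles whose leaves are the sites of $A\cap I$. Every rectangle of the tree is internally spanned by the leaves below it. Every non-leaf is obtained in one of two ways:*

* *from one child, by adding a line that contains an easy site;*
* *as the smallest rectangle containing two children at distance at most $2$.*

*Moreover, if $k=|A\cap I|$, then:*

1. *$\phi(I)$ is at most $2k$ plus the number of easy sites in $I$;*
2. *at most $2k-1$ columns of $I$ contain no easy site, and likewise for rows;*
3. *if $\phi(I)>n\ge2$, then some rectangle $I'$ of the tree has $n/2<\phi(I')\le n$.*

*Proof.* Start from the sites of $A$. Repeatedly merge two rectangles at distance at most $2$, or extend a rectangle by the line through an adjacent easy site of $R$. When no move is left, the union is stable under bootstrap percolation, so it is the span.

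In a merger, $\phi$ is at most the sum of its values on the children. Also, at most one column and at most one row meet neither child. This gives (2) by induction, and (3) by always following the child with the larger $\phi$.

For (1), emptying a site with two empty neighbors does not increase the perimeter of the empty set. Emptying an easy site increases it by at most $2$. ∎

Let $R\subseteq V$ with $w\le\phi(R)\le10w$. By (E1) and part (1), if $R$ is internally spanned then it has at least $\phi(R)/2-1$ empty sites. Hence
$$\mu(R\text{ is internally spanned})\le(25w^2q)^{\phi(R)/2-1}\le q^{(1-o(1))\phi(R)/2}.\tag{4.3}$$
Together with part (3) and a union bound, this gives
$$\mu(\text{some }R\subseteq V\text{ with }\phi(R)>10w\text{ is internally spanned})\le q^{2w}.\tag{4.4}$$

#### 4.1.2. Crossing a frame

Let $R'\subseteq R\subseteq V$ have dimensions $a\times b$ and $(a+s)\times(b+s')$. Let $A$ be the set of empty sites of $R\setminus R'$, and let $D(R',R)$ be the event that $R'\cup A$ spans $R$. Put
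$$\Delta(R',R)=\Lambda\big(sG^K(b/\ell)+s'G^K(a/\ell)\big).$$

**Lemma 4.2.** *If $\phi(R)\le K\ell$ and $s+s'\le2w$, then*
$$\mu(D(R',R))\le e^{-\Delta(R',R)+o(w\Lambda)}.$$

*Proof.* Call a row or column of $R$ *outer* if it misses $R'$. Ordered outwards, the outer lines form four strips. We lengthen the outer columns to $b+\lceil\ell/K\rceil$ and the outer rows to $a+\lceil\ell/K\rceil$, and the word "blocked" refers to the lengthened lines. By (E3), the four strips satisfy (3.3).

The *facing part* of an outer column consists of its sites in the rows of $R'$, and similarly for an outer row. Facing parts are pairwise disjoint. The sites that lie in both an outer row and an outer column of $R$ form four *corners*.

Consider the islands of the span of $A$ in $R$. By (4.2) we have $q^{2w}\le e^{-\Delta}$. So by (4.4) we may assume that every island has $\phi\le10w$. Call an island *special* if it meets a corner or contains an easy site. Let $j$ be the number of sites of $A$ in special islands.

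These $j$ sites belong to a set $Z$ that depends only on $\omega,R',R$. Namely, $Z$ consists of the sites within distance $10w$ of a corner, or of an easy site of $R$ that is itself within $10w$ of $R\setminus R'$. By (E2), $|Z|\le w^5$.

*The growth of $R'$.* On $D(R',R)$, the rectangle $R'$ grows into $R$ by two moves. It can add the line through an adjacent easy site. Or it can absorb an island at distance at most $2$, becoming the smallest rectangle that contains both. Indeed, if no move is possible, the current rectangle together with the remaining islands is a stable set containing $R'\cup A$.

Let $J$ be the set of blocked lines added while absorbing special islands. We claim that
$$|J|\le2j+8.$$
An island $I$ that meets a corner adds at most $\phi(I)$ lines. By Claim 4.1(1) and (E1), all such islands together add at most $8$ plus twice the number of sites of $A$ in them. Any other island has all its rows among those of $R'$, or all its columns among those of $R'$. In the first case it adds only columns, and at most one of these misses $I$. By Claim 4.1(2), at most $2|A\cap I|$ of them are blocked. The second case is symmetric, and the claim follows.

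A blocked line outside $J$ was added while absorbing an island $I$ that is not special. Suppose it is a column. Since $I$ has no easy site, its first and last columns contain sites of $A$, and so does one of any two consecutive columns. These sites lie in facing parts, because $I$ meets no corner.

Thus the following event $\mathcal H_J$ occurs: every blocked outer line not in $J$ has an empty site in its facing part, or is followed by an outer line that has one. This event is witnessed by sites outside the special islands. By the van den Berg–Kesten inequality [3],
$$\mu(D(R',R))\le q^{2w}+\sum_{j\le w^5}(w^5q)^j\sum_{|J|\le2j+8}\mu(\mathcal H_J).\tag{4.5}$$

*Regime A.* A lengthened line is seeded with probability at least some $v=v(K)>0$. The requirements for the four strips are independent, and replacing facing parts by lengthened lines only helps each of them. By Harris' inequality and (3.3),
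$$\mu(\mathcal H_J)\le v^{-|J|}\prod_S\mu(\mathcal H(S))\le v^{-|J|}e^{-\Delta+o(w)}.$$
There are at most $(3w)^{2j+8}$ choices of $J$. Since $w^7q\to0$, the double sum in (4.5) is at most $2(3w/v)^8e^{-\Delta+o(w)}$.

*Regime B.* Give the lines of each run the weights $\theta,1-\theta,\theta,\dots$, and give unblocked lines weight $0$. One line weighs at most $\theta$, and two consecutive lines weigh at most $1$. By (3.3), the total weight is
$$\Sigma=\sum_S\big(\theta N_1+(1-\theta)N_2\big)=\Delta/\Lambda+o(w).$$
On $\mathcal H_J$, at least $\Sigma-\theta|J|$ facing parts contain an empty site. Each does so with probability at most $Kq\ell=Ke^{-\Lambda}$. Hence
$$\mu(\mathcal H_J)\le(2K)^{2w}e^{-\Lambda(\Sigma-\theta|J|)_+}.$$
Also $w^5q\le e^{-(1-o(1))2\theta\Lambda}$. So every term of the double sum is at most $(2K)^{2w}e^{-(1-o(1))\Lambda(\Sigma-8)}$. The number of terms is $e^{O(w)}$, and $O(w)=o(w\Lambda)$ in this regime. ∎

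#### 4.1.3. Proof of (3.1)

For a rectangle $R$ of dimensions $a\times b$, let $\Psi(R)=\ell\Lambda\,U(a/\ell,b/\ell)$.

**Proposition 4.3.** *For $R\subseteq V$ with $w\le\phi(R)\le K\ell$,*
$$\mu(R\text{ is internally spanned})\le\exp\big(-(1-\varepsilon)\Psi(R)-\varepsilon w\Lambda/4\big).$$

*Proof.* We use induction on $\phi(R)$. By (4.2), $\Psi(R)\le\frac12\phi(R)\log\frac1q$. So for $\phi(R)\le3w$ the bound follows from (4.3).

Now let $\phi(R)>3w$ and suppose $R$ is internally spanned. Descend its tree, always taking the child with the larger $\phi$. Let $R'$ be the last rectangle with $\phi(R')>\phi(R)-w$, and let $R_1$ be the next one. There are two cases.

*Case 1: $\phi(R_1)\ge\phi(R)-2w$.* Then $R_1$ is internally spanned and $D(R_1,R)$ occurs, and these events are independent. Lemma 3.1(3) gives $\Psi(R)\le\Psi(R_1)+\Delta(R_1,R)$. Moreover $\Delta(R_1,R)\ge cw\Lambda$, with $c=c(K)>0$. By induction and Lemma 4.2, the probability for a given $R_1$ is at most the claimed bound times $e^{-\varepsilon cw\Lambda+o(w\Lambda)}$.

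*Case 2: $\phi(R_1)<\phi(R)-2w$.* Then $R'$ is a merger of $R_1$ and some $R_2$ with $w<\phi(R_2)\le\phi(R_1)$. These two rectangles are internally spanned by disjoint sets of sites of $R'$. The independent event $D(R',R)$ also occurs. By Lemma 3.1(3),
$$\Psi(R)\le\Psi(R_1)+\Psi(R_2)+2\Lambda G^K(0)+\Delta(R',R).$$
Apply the van den Berg–Kesten inequality, the induction hypothesis and Lemma 4.2. The factor $e^{-\varepsilon w\Lambda/4}$ now appears twice. So the probability for given $R_1,R_2$ is at most the claimed bound times $e^{-\varepsilon w\Lambda/4+o(w\Lambda)}$.

In both cases there are $O(\ell^8)=e^{o(w)}$ choices of rectangles, which completes the induction. ∎

Let $\mathcal B$ be the event that some $R\subseteq V$ with $\phi(R)>K\ell$ is internally spanned. By Claim 4.1(3), Proposition 4.3 and (4.1),
$$\mu(\mathcal B)\le C\ell^4e^{-(1-2\varepsilon)E_-}.$$

Let $\mathcal I$ be the event that the origin lies in the span in $V$ of the empty sites of $V$. The process must enter $\mathcal I$ by time $\tau_0$. On $\mathcal I$, either there is an empty site within distance $10w$ of the origin, or the event in (4.4) occurs. Hence $\mu(\mathcal I)\le Cw^2q$.

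Suppose the process enters $\mathcal I$ by a legal flip at $x$. Then $x$ is on the inner boundary of $V$, since other legal flips do not change the span. After the flip, the island of the origin contains $x$; otherwise it would have been internally spanned before. Thus the new configuration is in $\mathcal B$.

By reversibility, the expected number of flips in $V$ before time $t$ that result in a configuration of $\mathcal B$ is at most $t|V|\mu(\mathcal B)$. Therefore
$$\mathbb P_\mu\big[\tau_0\le e^{(1-3\varepsilon)E_-}\big]\le Cw^2q+C\ell^6e^{-\varepsilon E_-}\le\sqrt q/2 .\qquad∎$$

### 4.2. The upper bound

#### 4.2.1. Droplets

A *cell* is a square $wz+[0,w)^2$ with $z\in\mathbb Z^2$. In this part all rectangles are unions of cells. A *block* is a row or a column of cells, regarded as a strip with $w$ lines.

Consider a word $\sigma$ in the letters $\rightarrow,\leftarrow,\uparrow,\downarrow$. Starting from one cell, the *core*, each letter adds a block along the indicated side of the current rectangle. The lines of this block are ordered outwards. The side to which it is attached is its *wall*.

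Given the final rectangle $Q$, the word determines the core and the blocks. Let $m_\sigma$ be the measure $\mu$ on $\{0,1\}^Q$, conditioned on the core being empty and on $\mathcal T(B)$ for every block $B$ of the word. Under $m_\sigma$ the blocks are independent.

The *pattern* of $\sigma$ is obtained by replacing $\rightarrow,\leftarrow$ with $\mathsf H$, and $\uparrow,\downarrow$ with $\mathsf V$. It determines the lengths of the blocks. A *phase* is a maximal sequence of equal letters in the pattern. We will use two observations:

* permuting the letters of a phase does not change $m_\sigma$;
* for a given pattern, every cell of $Q$ is the core of some word.

Fix a square $\mathcal R$ of side at most $q^{-4}$. Let $\psi(h)$ be the maximum of $-\log\mu(\mathcal T(B))$ over all blocks $B\subseteq\mathcal R$ of length $h$, with either order of their lines. Then $\psi$ is nonincreasing and at most $w\log\frac1q$. For a pattern $P$, let $\psi(P)$ be the sum of $\psi$ over the lengths of its blocks. If $\sigma$ has pattern $P$ and $Q\subseteq\mathcal R$, then
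$$m_\sigma\le q^{-w^2}e^{\psi(P)}\mu.\tag{4.6}$$

**Claim 4.4.**

1. *Suppose a cell has an empty horizontal neighbor cell and an empty vertical neighbor cell. Then its content can be changed arbitrarily by legal flips inside it.*
2. *Let $B$ be a block with an empty wall, let $\xi\in\mathcal T(B)$, and let $C$ be a cell of $B$. There is a legal path inside $B$ from $\xi$ to $\xi$ with $C$ emptied. Along this path the configuration differs from $\xi$ in at most two cells.*

*Proof.* (1) The cell can be emptied row by row, starting from the corner between the two empty cells. Legal paths can be reversed, so any other content can be reached.

(2) Let the wall be column $0$ and the lines be columns $1,\dots,w$. A *tooth* of length $j$ at height $y$ is the configuration $\xi$ with $(1,y),\dots,(j,y)$ emptied.

A tooth can move to an adjacent height $y'$. First empty $(1,y'),\dots,(j,y')$ in this order. Then restore $(j,y),\dots,(1,y)$ to their values in $\xi$. Each site has two empty neighbors when it is flipped.

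Starting from length $0$, extend the tooth through the groups of Definition 3.2, one at a time. For each group, first move the tooth to the height $y$ of the relevant easy or empty site.

* In kind (a), the site $(j+1,y)$ is empty, or is easy and has an empty neighbor.
* In kind (b), the site $(j+1,y)$ has two empty neighbors.
* In kind (c), empty the easy site $(j+2,y)$ and then $(j+1,y)$.

When the tooth has length $w$, bring it to the lowest row of $C$ and empty the other rows of $C$ in turn. ∎

**Claim 4.5.** *Let $Y\subseteq\mathcal R$ be the union of the two blocks added to a rectangle $Q$ by two perpendicular letters. Let $p$ and $p'$ be the conditioned laws on $Y$ for the two orders of these letters. There is a path from $p$ to $p'$ as in Lemma 3.7, with $N,A\le q^{-O(w^2)}$.*

*Proof.* The set $Y$ consists of two *arms* of cells along $Q$ and a corner cell $C_0$. Let $C_1,C_2$ be the cells of the arms adjacent to $C_0$. Regard $Q$ as empty, and take independent $\xi\sim p$ and $\xi'\sim p'$.

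For $\xi$, say the first block is the arm containing $C_1$. Empty $C_1$ by Claim 4.4(2). The wall of the second block is now empty, so $C_2$ can be emptied in the same way. Then empty $C_0$ by Claim 4.4(1). Symmetrically, $\xi'$ is connected to $\xi'$ with $C_0,C_1,C_2$ emptied.

It remains to change each arm from $\xi$ to $\xi'$, keeping $C_0,C_1,C_2$ empty. By Claim 4.4(1), a cell of an arm can be rewritten whenever an adjacent cell of the arm is empty. Send an empty cell from $C_1$ to the far end of its arm and back. At each step, empty the next cell and then give the previous one its value in $\xi'$, unless it is $C_1$. Do the same from $C_2$.

Order the cells of $Y$ by listing each arm outwards, followed by $C_0$. A *splice* is a configuration equal to $\xi'$ on an initial segment of this order and to $\xi$ on the rest. Every configuration on our path agrees with one of at most $|Y|$ splices outside a set of five cells. After erasing loops, we may therefore take $N=|Y|^62^{5w^2}$.

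Since $p,p'\le q^{-2w}\mu$, the law of each splice is at most $q^{-4w}\mu$. Summing over the splice and the five cells, we may take $A=|Y|^6q^{-5w^2-4w}$. Finally, $|Y|\le q^{-5}$. ∎

#### 4.2.2. Rearranging a droplet

The next proposition says that rearranging a droplet costs little beyond its probability.

**Proposition 4.6.** *There is an absolute constant $C$ with the following property. If $\sigma,\sigma'$ have the same pattern $P$, with $r$ phases, and the same final rectangle $Q\subseteq\mathcal R$, then*
$$d_Q(m_\sigma,m_{\sigma'})^2\le q^{-Crw^2}e^{\psi(P)}.$$

*Proof.* We use induction on $r$. The case $r=0$ is trivial. By symmetry, assume that the last phase is horizontal.

If $r=1$, then $Q$ is a row of cells and $m_\sigma$ is determined by the core. Consider two adjacent positions of the core. By Claim 4.4(2), both laws on these two cells are connected, inside the two cells, to the empty configuration. Apply Lemma 3.7 to the two cells, with no inner rectangle, $N=2^{2w^2}$ and $A=q^{-2w^2}$. Then apply (3.4) to the other cells, whose joint density is at most $e^{\psi(P)}$. At most $q^{-4}$ such steps are needed, and the triangle inequality gives the result.

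Let $r\ge2$. Write $P=P'\mathsf V^k\mathsf H^{k'}$, where $P'$ is empty or ends with $\mathsf H$. Call a passage between two words a *step* if their squared distance is at most
$$q^{-(C(r-1)+C')w^2}e^{\psi(P)},$$
where $C'$ is a large absolute constant that does not depend on $C$.

Suppose two words have the same number of letters $\rightarrow$ in the last phase. Then they share the blocks of that phase, and the rectangle inside these blocks. By induction and (3.4), they are one step apart.

It remains to lower this number by one. After permuting the last phase, write the word as $\sigma_1v_1\cdots v_k\!\rightarrow\!\sigma_2$, where $\sigma_1$ has pattern $P'$. We transform it as follows:
$$\sigma_1v_1\cdots v_k\!\rightarrow\!\sigma_2\ \ \leadsto\ \ \sigma_1\!\rightarrow\!v_1\cdots v_k\,\sigma_2\ \ \leadsto\ \ \tilde\sigma_1\!\leftarrow\!v_1\cdots v_k\,\sigma_2\ \ \leadsto\ \ \tilde\sigma_1v_1\cdots v_k\!\leftarrow\!\sigma_2 .$$
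Here $\tilde\sigma_1$ is any word with pattern $P'$, and all the words are placed so that their final rectangle is $Q$.

The first and last transformations each consist of $k$ exchanges of adjacent perpendicular letters. An exchange takes place just after a prefix with pattern $P'\mathsf V^i$, which has at most $r-1$ phases. Let $\mathcal S$ be the family of measures of all words with the pattern and rectangle of this prefix. By induction and (4.6), it satisfies the assumptions of Lemma 3.7 with
$$\Gamma=q^{-(C(r-1)+1)w^2}e^{\psi(P'\mathsf V^i)}.$$
Apply that lemma with the path of Claim 4.5. Then apply (3.4) to the blocks that come after the exchanged letters. Each of these is at least as long as the corresponding block of $P$, so it contributes no more than its term in $\psi(P)$. Hence each exchange is a step.

The middle transformation changes only a prefix with pattern $P'\mathsf H$, and keeps its rectangle. This pattern has at most $r-1$ phases, and $\psi(P'\mathsf H)\le\psi(P')+w\log\frac1q$. By induction and (3.4), this transformation is also a step.

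Any two words are thus joined by at most $q^{-9}$ steps. The triangle inequality completes the induction, provided $C\ge C'+18$. ∎

#### 4.2.3. Good boxes

Let $L$ be the smallest multiple of $w$ that is at least $\ell^3$, and let $Q_z=Lz+[0,L)^2$. Let $\mathcal R_z$ be the union of $Q_z$ and the eight surrounding boxes. Call $z\in\mathbb Z^2$ *good* if all blocks in $\mathcal R_z$ are regular, and *bad* otherwise. The probability $p_0$ of being bad tends to $0$. Sites at mutual sup-distance at least $3$ are independent.

**Claim 4.7.** *There is a pattern $P$ with $O(\log\ell)$ phases that builds an $L\times L$ square, such that $\psi(P)\le(1+\varepsilon)E_+$ in $\mathcal R_z$ for every good $z$.*

*Proof.* Fix $M$ large, and round all lengths to multiples of $w$. The pattern has three parts, and we bound their costs with Lemma 3.5.

First, alternately double the width and the height until both equal $\ell/M$, shortening the last two phases if necessary. The cost is $O(\ell\Lambda M^{-1}\log M)$.

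Next, follow a fixed staircase, scaled by $\ell$, from $(\ell/M,\ell/M)$ to $(M\ell,M\ell)$. In regime A use Lemma 3.1(2). In regime B use small steps along the diagonal, which works for all $\theta$ at once. The cost is at most $(1+\varepsilon/2)E_+$.

Finally, double again until both sides equal $L$. The cost is $O\big(\ell\Lambda(Me^{-M}+1/\log\ell)\big)$. ∎

The following standard construction shows that the good sites form a network of small electrical resistance.

**Claim 4.8.** *With probability tending to one, the following holds for all $n\ge n_0$, where $n_0$ is an absolute constant. The origin is good, and there is a set $\mathcal Z\subseteq[-n,n]^2$ of at least $n$ good sites such that, for every function $\Phi$ and every $z\in\mathcal Z$,*
$$(\Phi(z)-\Phi(0))^2\le C\log^3n\sum(\Phi(y)-\Phi(y'))^2 .$$
*The sum is over pairs of neighboring good sites $y,y'\in[-n,n]^2$.*

*Proof.* Say that two sites are $*$-adjacent if their sup-distance is $1$. A given site lies in a $*$-connected set of $k$ bad sites with probability at most $(30p_0^{1/25})^k$. So, with probability tending to one, for all $n\ge2$ no such set with $k=\lceil\log n\rceil$ meets $[-n,n]^2$.

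Assume this event, and put $s=\lceil\log n\rceil$. By planar duality, the origin starts an infinite good path. Likewise, every $2s\times s$ or $s\times2s$ rectangle in $[-n,n]^2$ has a good crossing in its long direction.

Consider the squares $S_x=sx+[0,s)^2$ with $\|x\|_\infty\le n/s-3$. Choose a horizontal crossing of $S_x\cup S_{x+e_1}$ and a vertical crossing of $S_x\cup S_{x+e_2}$. They meet at some $z_x\in S_x$. Let $\mathcal Z$ be the set of these points.

For neighbors $x,x'$, the chosen crossings contain a good path from $z_x$ to $z_{x'}$ that lies in a $2\times2$ group of squares. It has length $O(s^2)$, and each edge is used by $O(1)$ such paths. The paths along the ring $\|x\|_\infty=4$ surround the origin. So the origin is also joined to some $z_x$ by a good path of length $O(s^2)$.

By Cauchy–Schwarz, the Dirichlet sum of $x\mapsto\Phi(z_x)$ is at most $Cs^2$ times the sum in the statement. The claim follows because effective resistances in a square grid of side at most $n$ are $O(\log n)$ [8, Chapter 2]. ∎

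#### 4.2.4. Proof of (3.2)

Assume that $\omega$ satisfies Claim 4.8. In regime B this event does not depend on $q$. Set
$$\Gamma=e^{(1+2\varepsilon)E_+},\qquad n=\lceil\Gamma^2\rceil,\qquad t=e^{(1+4\varepsilon)E_+}.$$
By finite speed of propagation, it suffices to bound $\mathbb P_\mu[\tau_0>t]$ uniformly for the dynamics in large finite boxes with occupied boundary. We take such a box containing $Q_z$ for all $z\in[-n,n]^2$.

Let $f(\eta)=1-\mathbb E_\eta e^{-\tau_0/t}$, which takes values in $[0,1]$. It vanishes when the origin is empty, and satisfies $\mathcal Lf=-(1-f)/t$ otherwise. Hence
$$\mathcal Df=\mu\big(f(1-f)\big)/t\le1/t,\qquad\mathbb P_\mu[\tau_0>t]\le2\mu(f).$$

Let $\sigma$ be the word with the pattern $P$ of Claim 4.7 that uses only $\rightarrow$ and $\uparrow$. Let $\mathcal A_z$ be the event that defines $m_\sigma$ in $Q_z$, and put
$$\Phi(z)=\mu(f\mid\mathcal A_z).$$
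The core of $Q_0$ contains the origin, so $\Phi(0)=0$. Since $w^2\log\ell\cdot\log\frac1q=o(\ell\Lambda)$, the powers of $q$ in (4.6) and Proposition 4.6 are $e^{o(E_+)}$. In particular $\mu(\mathcal A_z)\ge1/\Gamma$ for good $z$.

Let $z$ and $z'=z+e_1$ be good; vertical neighbors are treated in the same way. Consider the two words $\sigma\!\rightarrow^{L/w}$ and $\sigma\!\leftarrow^{L/w}$ in $Q_z\cup Q_{z'}$. They have the same pattern. The first is built on a droplet in $Q_z$, and the second on a droplet in $Q_{z'}$.

By Lemma 3.5, the total cost of their last $L/w$ blocks is at most $\delta_0$, where $\delta_0=2Le^{-\ell^2}$ in regime A and $\delta_0=0$ in regime B. So the conditioning on these blocks changes each measure by at most $\delta_0$ in total variation. Proposition 4.6 now gives
$$(\Phi(z)-\Phi(z'))^2\le2\Gamma\sum_{x\in Q_z\cup Q_{z'}}\mu\big(c_x(\nabla_xf)^2\big)+8\delta_0^2 .$$
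Each site belongs to at most four such unions. By Claim 4.8, for $z\in\mathcal Z$,
$$\Phi(z)^2\le C\log^3n\,\Big(\frac\Gamma{qt}+n^2\delta_0^2\Big)\le e^{-\varepsilon E_+}.$$
Here we used that $\log n=O(\ell\Lambda)$, and in particular $n=e^{O(\ell)}$ in regime A.

Finally, the events $\mathcal A_z$ are independent. So the function
$$\frac1{|\mathcal Z|}\sum_{z\in\mathcal Z}\frac{\mathbb 1_{\mathcal A_z}}{\mu(\mathcal A_z)}$$
has mean $1$ and variance at most $\Gamma/n\le1/\Gamma$. Integrating it against $f$ gives
$$\mu(f)\le\max_{z\in\mathcal Z}\Phi(z)+\Gamma^{-1/2}\le2e^{-\varepsilon E_+/2}.$$
Since $\log\frac1q=o(E_+)$, this proves (3.2). ∎

### 4.3. Bootstrap percolation

We now prove Theorem 2.4, working in regime A with $\rho>0$. The idea is to average over the environment when building a droplet.

Read a strip line by line, recording whether the last line is both blocked and unseeded. This gives $(\nu\otimes\mu)(\mathcal H(S))=(\mathsf M^n)_{11}$, where
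$$\mathsf M=u\,\mathsf B+(1-u)\,\mathsf a\,e_1^{\top},\qquad\mathsf B=\begin{pmatrix}v&1-v\\v&0\end{pmatrix},\qquad\mathsf a=\begin{pmatrix}1\\v\end{pmatrix}.$$
Let $\chi(u,v)<1$ be the largest eigenvalue of $\mathsf M$, and put $\bar g(y)=-\log\chi(e^{-\rho y},1-e^{-y})$. This function is positive and continuous. It is nonincreasing, since longer lines make $\mathcal H$ more likely.

**Claim 4.9.** *$\bar g<g_\rho$ everywhere, and $W(\bar g)<\lambda(\rho)$.*

*Proof.* The Perron eigenvector $\varphi$ with $\varphi_1=1$ satisfies $(\chi-u\mathsf B)\varphi=(1-u)\mathsf a$. Expand the inverse of $\chi-u\mathsf B$ as a geometric series, and use $e_1^\top\mathsf B^k\mathsf a=F_{k+1}(v)$. This gives
$$\sum_{k\ge0}(1-u)u^k\,F_{k+1}(v)\,\chi^{-k-1}=1 .$$
The quantity $F_{k+1}\chi^{-k-1}$ is not identically $1$, since it exceeds $1$ at $k=0$. Jensen's inequality for the geometric law is therefore strict, and yields $-\log\chi<g(u,v)$.

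Choose $\delta\in(0,1)$ with $g_\rho(\delta)\ge2(\lambda(\rho)+1)$. Consider a path of $g_\rho$-weight at most $\lambda(\rho)+1$, and its portion with $1\le x+y\le2$. This portion has total displacement $1$. At most half of that displacement is weighted by $g_\rho$ at an argument smaller than $\delta$. Replacing $g_\rho$ by $\bar g$ thus lowers the weight by at least $\frac12\min_{[\delta,2]}(g_\rho-\bar g)>0$. ∎

Repeat the construction of Claim 4.7 with a staircase chosen for $\bar g$. The blocks are independent under $\nu\otimes\mu$. In regime A, parts (1) and (3) of Lemma 3.5 hold for every environment. For the middle part of the pattern, use $(\mathsf M^w)_{11}\ge c\chi^w$, which holds uniformly on compact subsets of $(0,1)^2$. We obtain
$$(\nu\otimes\mu)(\mathcal A_z)\ge e^{-(W(\bar g)+\varepsilon)/q},$$
and these events are independent for different $z$.

Let $n=\lceil e^{(W(\bar g)+2\varepsilon)/(2q)}\rceil$. With probability tending to one, some $\mathcal A_z$ with $z\in[-n,n]^2$ occurs. By Claim 4.4(2), the box $Q_z$ is then internally spanned, so it is empty by time $L^2$.

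Also with probability tending to one, every row and column of every box in this range contains an empty site. Indeed, each fails with probability at most $e^{-\ell^2}$. An empty box then empties each neighboring box within time $L^2$. Therefore $\tau_0^{\rm BP}\le(2n+1)L^2$, which gives
$$2q\log\tau_0^{\rm BP}\le W(\bar g)+3\varepsilon .$$
For small $\varepsilon$, Claim 4.9 and Theorem 2.1 complete the proof. ∎

## 5. Conclusions and further questions

For $q\ge\pi^2$, we have seen that $\tau_0$ is, to leading exponential order, the inverse probability of a critical droplet in a typical environment. The other two time scales feel rare regions instead. The relaxation time is dominated by regions without easy sites [11], while bootstrap percolation is sped up by regions that have unusually many.

The main open question is the constant for $q<\pi^2$. Our lower bound allows an empty site at a corner to pay for both a row and a column, and our droplets never use this saving. It is not clear that a moving droplet can use it fully. Creating or removing such a site seems to require bringing the core to that corner. On the other hand, using the easy sites requires the core to travel along all four sides. This suggests the following form of the conjecture in [11].

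**Conjecture 5.1.** *As $\pi\to0$, both $\pi\underline\alpha$ and $\pi\overline\alpha$ converge in probability to the same deterministic constant, which is strictly larger than $1$.*

We have not proved that $g_\rho$ is convex for $\rho>0$. If it is, Lemma 3.1 gives $\lambda(\rho)=2\int_0^\infty g_\rho$. It would also be interesting to find the corresponding thresholds on $\mathbb Z^d$, and for mixtures of other constraints.
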